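\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examplei}[theoremi]{Example}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Iso}{\mathsf{Iso}}
\DeclareMathOperator{\simp}{\mathsf{sim}}
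\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\Binv}{\mathsf{Binv}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\udim}{\underline{dim}}
\newcommand{\iso}{\cong}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the monoid criterion for (JHP)]{A short proof of the Grothendieck monoid criterion\\ for the Jordan-H\"older property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Enomoto proved that an exact category is length and has the Jordan-H\"older property (JHP) exactly when its Grothendieck monoid is free, and gave equivalent conditions on its Grothendieck group. We give a short proof of this theorem in full generality. It uses one pullback and one explicit additive function, with values in a monoid in which all sums of two non-zero elements coincide. Subobject posets, the description of equality in the Grothendieck monoid and the factorization theory of monoids are not needed. We then recover the applications to Nakayama algebras and quivers of type A, replacing tilting theory by a telescoping sum.
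\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By the \emph{Jordan-H\"older theorem}, a module of finite length determines its composition factors up to order. Simple objects and composition series can be defined in any exact category, and there the same statement becomes a condition on the category, the \emph{Jordan-H\"older property} (JHP). It fails already in very small examples.

\begin{examplei}[{\cite[Example 6.9]{bhlr}}]
  Remove the lines from the category of finite-dimensional vector spaces over a field $k$. In the exact category that remains, $k^6$ has one composition series with factors $k^2,k^2,k^2$ and another with factors $k^3,k^3$.
\end{examplei}

The main theorem of \cite{eno} detects (JHP) in the Grothendieck monoid $\MM(\EE)$ and in the Grothendieck group $\KK_0(\EE)$. Our purpose is to give a simpler proof of it and of its numerical form. We write $\simp\EE$ for the set of isomorphism classes of simple objects.

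\begin{theoremi}[= Theorems \ref{main} and \ref{count}]\label{intromain}
  For a skeletally small exact category $\EE$, these conditions are equivalent:
  \begin{enumerate}
    \item $\EE$ is length and has (JHP).
    \item The monoid $\MM(\EE)$ is free.
    \item $\EE$ is length and the family $([S])_{S\in\simp\EE}$ is a basis of $\KK_0(\EE)$.
    \item $\EE$ is length and the family $([S])_{S\in\simp\EE}$ is linearly independent in $\KK_0(\EE)$.
  \end{enumerate}
  When $\KK_0(\EE)$ is finitely generated, they hold if and only if $\EE$ is length and $\KK_0(\EE)$ is free of rank $\#\simp\EE$.
\end{theoremi}

The point that needs an argument is that (2) says nothing about the basis. One has to exclude that a non-zero object has class $0$, that the class of a simple object decomposes, and that two non-isomorphic simple objects have the same class. In \cite{eno} this is done by first describing when two arbitrary objects have the same class. We exclude all three at once by observing that the function
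\[
t(X)=\begin{cases} X & \text{if $X$ is zero or simple,}\\ \infty & \text{otherwise}\end{cases}
\]
is additive on conflations, \emph{provided that the sum of any two non-zero values is declared to be $\infty$}. The rest of the proof consists of the definitions and a single pullback.

The two applications highlighted in the introduction of \cite{eno} also have short proofs.

\begin{theoremi}[= Corollary \ref{nakayama}, Theorem \ref{typea}]\label{introappl}
  \leavevmode
  \begin{enumerate}
    \item Over a Nakayama algebra, all torsion-free classes and all torsion classes have (JHP).
    \item Over a quiver of type A, the simple objects of the torsion-free class $\FF(w)$ of a sortable permutation $w$ correspond to the Bruhat inversions of $w$. This class has (JHP) exactly when $\#\Binv(w)=\#\supp(w)$.
  \end{enumerate}
\end{theoremi}

\subsection*{Relation to other works}
Theorems \ref{intromain} and \ref{introappl} are due to Enomoto, and our contribution lies in the proofs.
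\begin{itemize}
  \item The proof of Theorem \ref{intromain} in \cite{eno} passes through intervals in subobject posets (Proposition 2.5 there), the description of equality in $\MM(\EE)$ (Proposition 3.4), reducedness and atoms (Propositions 3.5, 3.6 and 4.8), length-like functions (Section 4.1), and results on factorial monoids and group completions (Appendix A). We keep three of its steps and prove them again: the pullback in Lemma \ref{pullback}, the classical count of composition factors for (1) $\Rightarrow$ (2), and the use of the expansion of $[X]$ in a basis to bound and compare the series of $X$. The other steps are replaced by Lemma \ref{test} or become unnecessary.
  \item Berenstein and Greenstein \cite{bg} defined the Grothendieck monoid of an exact category. The three facts on classes mentioned above go back to their Lemmas 2.9 and 5.3, where they are obtained from the congruence defining the monoid. Enomoto and Saito \cite[Section 2.2]{es} gave a more economical description of this congruence, which can be substituted in the proof of \cite{eno}. We use no description of it.
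  \item Br\"ustle, Hassoun, Shah and Tattar \cite{bhst} proved a version of Theorem \ref{intromain} for weakly idempotent complete extriangulated categories, in which the basis in (2) is required to correspond to the simple objects. We treat only exact categories, and assume no form of idempotent completeness.
  \item For Theorem \ref{introappl}, the rank of the Grothendieck group is found in \cite{eno} through cotilting modules and then compared with the number of simple objects. Proposition \ref{ktorf} computes this group directly and without functorial finiteness. Its pullback argument is the one known from Schanuel's lemma and the resolution theorem (cf.\ \cite[\S 4]{qu}). The formulation of Corollary \ref{torf} by supports is taken from \cite[Theorem 4.12]{eno2}, and the arguments on simple objects in Part 2 are shortened forms of those in \cite[Sections 5.3 and 6.3]{eno}.
\end{itemize}

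\subsection*{Organization}
Part 1 proves Theorem \ref{intromain} from the axioms of an exact category. Sections 2 and 3 contain the definitions and one lemma each, and Section 4 contains the proof. Part 2 proves Theorem \ref{introappl}, treating general torsion-free classes and Nakayama algebras in Section 5 and type A in Section 6.

\subsection*{Conventions and notation}
We fix a skeletally small exact category $\EE$ (see \cite{buhler}) and identify its objects with their isomorphism classes, which form the set $\Iso\EE$. Conflations are written $X\infl Y\defl Z$, and $Y/X$ stands for $Z$. Monoids are commutative and written additively. For a set $B$, the free monoid and the free abelian group on $B$ are $\N^{(B)}$ and $\Z^{(B)}$. The rank of an abelian group $G$ is $\dim_\Q(G\otimes\Q)$.

\part{General theory}

\section{Inflation series and (JHP)}
We use the terminology of \cite[Section 2]{eno}.

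\begin{definition}
  \leavevmode
  \begin{enumerate}
    \item An object $S\neq0$ is \emph{simple} if every conflation $X\infl S\defl Z$ has $X=0$ or $Z=0$.
    \item An \emph{inflation series} of $X$ of \emph{length} $n\geq0$ is a sequence $0=X_0\infl\cdots\infl X_n=X$. Its \emph{factors} are the objects $X_i/X_{i-1}$. It is \emph{proper} if all factors are non-zero, and a \emph{composition series} if all factors are simple.
    \item $\EE$ is \emph{length} if the proper inflation series of each object have bounded length. Such a category has \emph{(JHP)} if any two composition series of the same object have the same factors up to order.
  \end{enumerate}
\end{definition}

The following form of Noether's isomorphism theorem lets us subdivide a factor.

\begin{lemma}\label{pullback}
  Given conflations $X\infl Y\defl Z$ and $Z'\infl Z\defl Z''$, the inflation $X\infl Y$ factors as $X\infl Y'\infl Y$ with $Y'/X\iso Z'$ and $Y/Y'\iso Z''$. Consequently, if $\EE$ is length, then each object has a composition series.
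\end{lemma}
\begin{proof}
  Put $Y':=Y\times_Z Z'$. As a pullback of $Y\defl Z$, the projection $Y'\to Z'$ is a deflation with kernel $X$. Since $Z'$ is the kernel of $Z\defl Z''$, the projection $Y'\to Y$ is the kernel of the composite $Y\defl Z\defl Z''$, which is a deflation. This gives the factorization.

  For the last assertion, take a proper inflation series of greatest length. If one of its factors were not simple, the factorization would produce a longer one.
\end{proof}

\section{Additive functions and the Grothendieck monoid}

\begin{definition}
  A map $f$ from $\Iso\EE$ to a monoid is \emph{additive} if $f(0)=0$ and $f(Y)=f(X)+f(Z)$ for all conflations $X\infl Y\defl Z$. The \emph{Grothendieck monoid} $\MM(\EE)$ has one generator $[X]$ for each $X\in\Iso\EE$, subject to the relations saying that $X\mapsto[X]$ is additive. The \emph{Grothendieck group} $\KK_0(\EE)$ is the abelian group with the same presentation.
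\end{definition}

Thus an additive map $f$ induces a unique homomorphism $[X]\mapsto f(X)$ on $\MM(\EE)$, which is the universal property used as the definition in \cite{eno}. The same holds for $\KK_0(\EE)$ when $f$ takes values in a group. Split conflations give $[X]+[Y]=[X\oplus Y]$, so every element of $\MM(\EE)$ is the class of an object. By induction on $n$, an inflation series $0=X_0\infl\cdots\infl X_n=X$ gives
\begin{equation}\label{sum}
  [X]=[X_1/X_0]+\cdots+[X_n/X_{n-1}]
\end{equation}
both in $\MM(\EE)$ and in $\KK_0(\EE)$.

Next, define an addition on the set
\[
\TT:=\{0\}\sqcup\simp\EE\sqcup\{\infty\}
\]
by letting $0$ be neutral and putting $a+b:=\infty$ whenever $a,b\neq0$. This is a monoid, because a sum with at least two non-zero terms equals $\infty$ however it is bracketed.

\begin{lemma}\label{test}
  Define $t\colon\Iso\EE\to\TT$ by $t(X):=X$ if $X$ is zero or simple, and $t(X):=\infty$ otherwise. Then $t$ is additive, so there is a homomorphism $\bar t\colon\MM(\EE)\to\TT$ with $\bar t[X]=t(X)$.
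\end{lemma}
\begin{proof}
  Let $X\infl Y\defl Z$ be a conflation. If one end term is zero, the other is isomorphic to $Y$, and $t(Y)=t(X)+t(Z)$ holds. If both are non-zero, then $Y$ is neither zero nor simple, and both sides equal $\infty$.
\end{proof}

\section{Proof of the characterization of (JHP)}

\subsection{Freeness and (JHP)}
In (3) and (4) below the classes are regarded as a family indexed by $\simp\EE$, so each condition includes that they are pairwise distinct.

\begin{theorem}[{\cite[Theorem 4.12]{eno}}]\label{main}
  These conditions are equivalent:
  \begin{enumerate}
    \item $\EE$ is length and has (JHP).
    \item The monoid $\MM(\EE)$ is free.
    \item $\EE$ is length and $([S])_{S\in\simp\EE}$ is a $\Z$-basis of $\KK_0(\EE)$.
    \item $\EE$ is length and $([S])_{S\in\simp\EE}$ is $\Z$-linearly independent in $\KK_0(\EE)$.
  \end{enumerate}
  When they hold, $([S])_{S\in\simp\EE}$ is also a basis of $\MM(\EE)$.
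\end{theorem}
\begin{proof}
  (1) $\Rightarrow$ (2), (3):
  Let $m(X)\in\N^{(\simp\EE)}$ be the formal sum of the factors of a composition series of $X$. It is well defined by Lemma \ref{pullback} and (JHP), and $m(0)=0$. Appending a step to a series shows that $m(Y)=m(Y')+S$ for each conflation $Y'\infl Y\defl S$ with $S$ simple.

  We check additivity on a conflation $X\infl Y\defl Z$ by induction on the number of composition factors of $Z$. If $Z=0$, then $X\iso Y$. Otherwise let $Z'\infl Z\defl S$ be the last step of a composition series. Lemma \ref{pullback} gives conflations $X\infl Y'\defl Z'$ and $Y'\infl Y\defl S$, whence
  \[
  m(Y)=m(Y')+S=m(X)+m(Z')+S=m(X)+m(Z).
  \]
  So $m$ induces homomorphisms $\MM(\EE)\to\N^{(\simp\EE)}$ and $\KK_0(\EE)\to\Z^{(\simp\EE)}$. By $m(S)=S$ and \eqref{sum}, each has the inverse $S\mapsto[S]$. This also proves the last assertion.

  (3) $\Rightarrow$ (4): A basis is independent.

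  (4) $\Rightarrow$ (1):
  By \eqref{sum} and independence, $[X]$ determines how often each simple object occurs in a composition series of $X$.

  (2) $\Rightarrow$ (1):
  Let $B$ be a basis of $\MM(\EE)$. For an object $X$, expand $[X]=b_1+\cdots+b_d$ with $b_i\in B$. The number $d=d(X)$ is an additive function of $X$. Each $b_i$ is the class of a non-zero object, so $\bar t(b_i)\neq0$. Applying $\bar t$ to the expansion therefore gives
  \[
  d(X)=0\ \Longrightarrow\ t(X)=0,\qquad\qquad d(X)\geq2\ \Longrightarrow\ t(X)=\infty.
  \]
  The first implication says that $d\geq1$ on non-zero objects. By \eqref{sum}, a proper inflation series of $X$ then has length at most $d(X)$, so $\EE$ is length. The two implications together say that $[S]\in B$ for each simple object $S$, and $S\mapsto[S]$ is injective because $\bar t[S]=S$. Hence, for any composition series of $X$, the equality \eqref{sum} is the unique expansion of $[X]$ in $B$, and it determines the factors up to order.
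\end{proof}

The word ``length'' appears in \cite[Theorem 4.12]{eno} but is left implicit in the introduction of that paper. It cannot be dropped from (3) or (4).

\begin{example}[{cf.\ \cite[Section 2.3]{bg}}]
  Let $\EE$ consist of the vector spaces of dimension $0$ or $\aleph_0$ over a field. Its non-zero object $V$ satisfies $V\iso V\oplus V$. So $\simp\EE$ is empty, and the empty family is a basis of $\KK_0(\EE)=0$. However, $\MM(\EE)$ is not free, since $[V]=2[V]$ and $\bar t[V]\neq0$.
\end{example}

\subsection{Counting simple objects}
Conditions (1)--(5) below are those of \cite[Theorem 4.13]{eno}. We add (6), which is easier to verify.

\begin{theorem}\label{count}
  These conditions are equivalent:
  \begin{enumerate}
    \item $\simp\EE$ is finite, and $\EE$ is length and has (JHP).
    \item $\simp\EE$ is finite and $\MM(\EE)$ is free.
    \item $\MM(\EE)$ is free and finitely generated.
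    \item $\simp\EE$ is finite, $\EE$ is length, and $([S])_{S\in\simp\EE}$ is a basis of $\KK_0(\EE)$.
    \item $\EE$ is length, and $\KK_0(\EE)$ is free of finite rank equal to $\#\simp\EE$.
    \item $\EE$ is length and $\#\simp\EE\leq\rank\KK_0(\EE)<\infty$.
  \end{enumerate}
  If $\KK_0(\EE)$ is finitely generated, they are also equivalent to the conditions of Theorem \ref{main}.
\end{theorem}
\begin{proof}
  Under the conditions of Theorem \ref{main} we have $\MM(\EE)\iso\N^{(\simp\EE)}$ and $\KK_0(\EE)\iso\Z^{(\simp\EE)}$, and each of these is finitely generated exactly when $\simp\EE$ is finite. This gives the equivalence of (1)--(4) and the last assertion. Clearly (4) $\Rightarrow$ (5) $\Rightarrow$ (6).

  (6) $\Rightarrow$ (1):
  By Lemma \ref{pullback} and \eqref{sum}, the family $([S])_{S\in\simp\EE}$ spans $\KK_0(\EE)\otimes\Q$. Its size is at most the dimension, which is finite, so it is independent. Now apply Theorem \ref{main}.
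\end{proof}

\part{Applications to artin algebras}

\section{(JHP) for torsion-free classes}
Let $\Lambda$ be an artin algebra and $\md\Lambda$ its category of finitely generated modules. Let $\FF$ be a \emph{torsion-free class}, that is, a full additive subcategory of $\md\Lambda$ closed under submodules and extensions. Its conflations are the short exact sequences with terms in $\FF$. It is length, since the length of a module bounds that of its proper inflation series.

We write $\udim X$ for the formal sum of the composition factors of $X$ \emph{in $\md\Lambda$}, and $\supp\FF$ for the finite set of simple modules occurring in $\udim X$ for some $X\in\FF$.

\begin{proposition}\label{ktorf}
  The homomorphism $\udim\colon\KK_0(\FF)\to\Z^{(\supp\FF)}$ is an isomorphism.
\end{proposition}
\begin{proof}
  Since $\FF$ is closed under submodules, each $S\in\supp\FF$ is of the form $X/K$ with $X,K\in\FF$. Put $\chi(S):=[X]-[K]\in\KK_0(\FF)$. If also $S\iso X'/K'$ with $X'\in\FF$, then $P:=X\times_SX'\subset X\oplus X'$ lies in $\FF$. The conflations $K'\infl P\defl X$ and $K\infl P\defl X'$ give $[X]-[K]=[X']-[K']$, so $\chi(S)$ does not depend on the choice.

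  Extend $\chi$ linearly. Clearly $\udim\chi(S)=S$. For $X\in\FF$, the terms of a composition series $0=X_0\subset\cdots\subset X_n=X$ in $\md\Lambda$ lie in $\FF$, and so
  \[
  \chi(\udim X)=\sum_{i=1}^n\bigl([X_i]-[X_{i-1}]\bigr)=[X].\qedhere
  \]
\end{proof}

Conditions (5) and (6) of Theorem \ref{count} now read as follows.

\begin{corollary}\label{torf}
  $\FF$ has (JHP) if and only if $\#\simp\FF=\#\supp\FF$, if and only if $\#\simp\FF\leq\#\supp\FF$.
\end{corollary}

Over a Nakayama algebra, each indecomposable module is uniserial \cite[Section VI.2]{ARS}. In particular it has a simple top, and its projective cover is uniserial.

\begin{corollary}[{\cite[Corollary 5.19]{eno}}]\label{nakayama}
  If $\Lambda$ is a Nakayama algebra, then all torsion-free classes and all torsion classes in $\md\Lambda$ have (JHP).
\end{corollary}
\begin{proof}
  Simple objects of a torsion-free class $\FF$ are indecomposable modules. Two of them with the same top are quotients of the same uniserial module, so one maps onto the other. The kernel lies in $\FF$, hence vanishes by simplicity. Taking tops is thus an injection $\simp\FF\to\supp\FF$, and Corollary \ref{torf} applies.

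  The opposite of a torsion class is equivalent to a torsion-free class over the Nakayama algebra $\Lambda^{\mathrm{op}}$. As $\MM(\EE^{\mathrm{op}})=\MM(\EE)$, this case follows from Theorem \ref{main}.
\end{proof}

\section{Type A quivers and Bruhat inversions}
Let $k$ be a field and $Q$ an orientation of the path with vertices $1,\dots,n$ in this order. For $1\leq i<j\leq n+1$, let $M_{[i,j)}$ be the indecomposable representation with $k$ at the vertices $i,\dots,j-1$, identity maps between them, and zero elsewhere.

An \emph{inversion} of $w\in S_{n+1}$ is a pair $(i,j)$ with $i<j$ such that $j$ precedes $i$ in the word $w(1)\cdots w(n+1)$. Let $\inv(w)$ be the set of inversions, and let $\FF(w)$ consist of the finite direct sums of modules $M_{[i,j)}$ with $(i,j)\in\inv(w)$. The torsion-free classes of $\md kQ$ are the categories $\FF(w)$ with $w$ a $c_Q$-sortable element (\cite{it}, \cite[Theorem 4.2]{thomas}). We will assume only that $\FF(w)$ is a torsion-free class.

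We need two elementary facts on permutations.
\begin{itemize}
  \item An inversion $(i,j)$ is a \emph{Bruhat inversion} if exchanging the letters $i$ and $j$ lowers the number of inversions by exactly one. These form the set $\Binv(w)$. In general the exchange lowers this number by $1+2r$, where $r$ counts the letters $l$ with $i<l<j$ standing between $j$ and $i$. So an inversion $(i,j)$ is Bruhat exactly when no $l$ satisfies $(i,l),(l,j)\in\inv(w)$ (cf.\ \cite[Lemma 2.1.4]{bb}).
  \item The set $\supp(w)$ consists of those $l$ for which the transposition $(l\ \,l+1)$ occurs in a reduced expression of $w$. We have $l\notin\supp(w)$ exactly when $w$ lies in the subgroup generated by the other adjacent transpositions \cite[Corollary 1.4.8]{bb}, which is the stabilizer of $\{1,\dots,l\}$. So $l\in\supp(w)$ exactly when some inversion $(i,j)$ has $i\leq l<j$. This identifies $\supp(w)$ with $\supp\FF(w)$.
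\end{itemize}

\begin{theorem}[{\cite[Section 6.3]{eno}}]\label{typea}
  Suppose that $\FF(w)$ is a torsion-free class.
  \begin{enumerate}
    \item The map $(i,j)\mapsto M_{[i,j)}$ is a bijection $\Binv(w)\to\simp\FF(w)$.
    \item $\FF(w)$ has (JHP) exactly when $\#\Binv(w)=\#\supp(w)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1)
  Simple objects are indecomposable. So it suffices to show that $M=M_{[i,j)}\in\FF(w)$ fails to be simple exactly when $M_{[i,l)},M_{[l,j)}\in\FF(w)$ for some $i<l<j$. Given such an $l$, the direction of the arrow between $l-1$ and $l$ makes one of these two modules a submodule of $M$ and the other its quotient, so $M$ is not simple.

  Conversely, let $A\infl M\defl B$ be a conflation in $\FF(w)$ with $A,B\neq0$. The supports of $A$ and $B$ partition $[i,j)$, and each of $A$ and $B$ is the direct sum of the interval modules on the connected components of its support. Let $[i,l)$ be the component containing $i$. Then $l<j$, and $M_{[i,l)}$ is a summand of $A$ or of $B$. Accordingly, $M_{[i,l)}\infl A\infl M$ is an inflation in $\FF(w)$ with cokernel $M_{[l,j)}$, or $M\defl B\defl M_{[i,l)}$ is a deflation in $\FF(w)$ with kernel $M_{[l,j)}$. In both cases $M_{[i,l)},M_{[l,j)}\in\FF(w)$.

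  (2)
  Combine (1) with Corollary \ref{torf} and $\#\supp(w)=\#\supp\FF(w)$.
\end{proof}

\end{document}
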